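\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title[The lower exponent for two-phase elliptic equations]
{A short proof of the optimality of the lower exponent
for two-phase elliptic equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider distributional solutions of $\Div(\sigma\nabla u)=0$ in a planar
domain, where $\sigma$ takes only the values $\diag(1/K,1/S_1)$ and
$\diag(K,S_2)$. Fanzon and Palombaro proved by convex integration that the lower
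critical exponent $q=\frac{2K}{K+1}$ cannot be improved: there are solutions
whose gradient is not in $L^q$, but lies in weak $L^p$ with $p$ as close to $q$
as one wishes. We give a short and elementary proof of their theorem. The
solution is the sum of a series of one-dimensional oscillations and of a single
corrector, provided by the Lax--Milgram theorem. The argument does not depend on
$S_1,S_2$, and it reaches the endpoint $p=q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om$ be a nonempty bounded open subset of $\R^2$, and let
$\sigma_1,\sigma_2\in\R^{2\times2}$ be elliptic matrices. We are concerned with
functions $u\in W^{1,1}(\Om)$ satisfying
\begin{equation}\label{pde}
\Div(\sigma\nabla u)=0\quad\text{in }\Om
\end{equation}
in the sense of distributions, where
$\sigma\in L^\infty(\Om;\{\sigma_1,\sigma_2\})$. By the results of Astala
\cite{a} and of Petermichl and Volberg \cite{pv}, there are exponents $1<q<2<p$
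such that the gradient of any solution in $W^{1,q}$ is locally in
$L^p_{\rm weak}$. Nesi, Palombaro and Ponsiglione \cite{npp} computed these
exponents in terms of the two phases and showed that $p$ is sharp. They also
reduced the problem, by linear changes of variables, to the pairs
\begin{equation}\label{phases}
\sigma_1=\diag(1/K,1/S_1),\qquad \sigma_2=\diag(K,S_2),
\end{equation}
with $K>1$ and $S_1,S_2\in[1/K,K]$. For such pairs $p=\frac{2K}{K-1}$, while the
lower exponent is
\[
q:=\frac{2K}{K+1}\in(1,2).
\]
The letter $q$ keeps this meaning throughout. The sharpness of $q$ is due to
Astala, Faraco and Sz\'ekelyhidi \cite{afs} for isotropic phases, and to Fanzon
and Palombaro in general.

\begin{theorem}[{\cite[Theorem 1.2]{fp}}]\label{thm:fp}
Let $\sigma_1,\sigma_2$ be given by \eqref{phases}, with $K>1$ and
$S_1,S_2\in[1/K,K]$. There are exponents $p_n\in[1,q]$ tending to $q$,
coefficients $\sigma^{(n)}\in L^\infty(\Om;\{\sigma_1,\sigma_2\})$, and
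solutions $u_n\in W^{1,1}(\Om)$ of \eqref{pde} with $\sigma=\sigma^{(n)}$, such
that $u_n=x_1$ on $\partial\Om$ and
$\nabla u_n\in L^{p_n}_{\rm weak}(\Om;\R^2)\smallsetminus L^q(\Om;\R^2)$.
\end{theorem}

As in \cite{fp}, the boundary condition is meant in the Sobolev sense (see
however Remark \ref{rmk:continuity}). Our purpose is to give a simple proof of
Theorem \ref{thm:fp}. We obtain it in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\sigma_1,\sigma_2$ be given by \eqref{phases}, with $K>1$ and $S_1,S_2>0$.
There are a coefficient $\sigma\in L^\infty(\Om;\{\sigma_1,\sigma_2\})$ and a
solution $u$ of \eqref{pde} such that
\begin{gather}
u-x_1\in W^{1,r}_0(\Om)\quad\text{for every }1\le r<q,\label{bc}\\
\nabla u\in L^q_{\rm weak}(\Om;\R^2),\qquad
\nabla u\notin L^q(\Om;\R^2).\label{integrability}
\end{gather}
\end{theorem}

Theorem \ref{thm:fp} follows by taking $\sigma^{(n)}=\sigma$, $u_n=u$ and
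$p_n=q$ for all $n$. The endpoint property \eqref{integrability} was known for
isotropic phases \cite{afs} and for $S_1S_2=1$ \cite[Section 4]{fp}. We have not
found it in the literature for general $S_1,S_2$.

The proof in \cite{fp} adapts the convex integration scheme of \cite{afs}, which
is built on the staircase laminates of Faraco \cite{f}. Kleiner, M\"uller,
Sz\'ekelyhidi and Xie \cite{kmsx} later organised such schemes into a general
theory, based on approximate solutions whose errors are small in an integral
sense, and derived from it a shorter proof for isotropic phases. Their theory is
extended to the upper exponent in \cite{bkmsv}. In all these works the errors
made at one stage are treated by further lamination, so that laminates are
needed for a whole family of barycenters.

We borrow two ideas from this literature. One is the diagonal staircase of
\cite{f,afs}. The other is the removal of a final error by solving a linear
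Dirichlet problem, which is applied to uniformly small errors in
\cite[Remark 6.3]{f}, \cite[Theorem A.2]{npp} and \cite{fp}. (Laminates are also
used to solve equations up to a term $\Div F$ in \cite{sv}.) The simplification
comes from observing that, since $q<2$, any error in $L^2$ can be removed in this
way without affecting \eqref{integrability}. Errors can therefore be left where
they arise and added up at the end, and a single explicit sequence of
oscillations suffices. Section \ref{sec:connection} explains this informally.
The proof, in Sections \ref{sec:prelim} and \ref{sec:proof}, is independent of
that discussion and uses only basic facts on Lebesgue and Sobolev spaces and the
Lax--Milgram theorem.

\section{Connection with staircase laminates}\label{sec:connection}

We look for a gradient close to $ae_1$ and a divergence-free field close to
$be_1$, where $a,b$ are scalar functions. The first phase then corresponds to
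the line $b=a/K$ and the second to the line $b=Ka$, whatever $S_1$ and $S_2$
are. Up to small errors, $a$ may be changed by fast oscillations in $x_1$, and
$b$ by fast oscillations in $x_2$. Starting from $(a,b)=(1,0)$, we alternate the
two moves:
\begin{align*}
(n,1-n)&=\theta_n\,(n,-n-1)+(1-\theta_n)\,(n,n/K)&&\text{for $n$ odd},\\
(n-1,-n)&=\theta_n\,(n+1,-n)+(1-\theta_n)\,(-n/K,-n)&&\text{for $n$ even},
\end{align*}
where $\theta_n=\frac{2n-q}{2n+q}$. In each line the last point belongs to one
of the phases, and the other point on the right is split at the next step. The
mass remaining after $n$ steps is $\theta_1\cdots\theta_n$, which is of order
$n^{-q}$.

Written in terms of the matrices $\diag(a,-b)$, this is the staircase of
\cite[Section 3.2]{afs}, up to the starting point and the length of the steps.
It can also be read as a zigzag martingale, as in \cite{bsv}. In
\cite[Section 5]{fp} each step starts from the gradients actually produced by
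the previous one. These need not be diagonal, which is the source of the
dependence on $S_1,S_2$ and of the loss in the exponent. Below, each step starts
from the exact values displayed above.

\section{Preliminaries}\label{sec:prelim}

We write $\chi_E$ for the characteristic function of a set $E$, and $e_1,e_2$
for the standard basis of $\R^2$.

\subsection{Weak $L^q$ spaces}\label{sec:weak}

A measurable function $f$ on $\Om$ belongs to $L^q_{\rm weak}$ if
$\sup_{t>0}t^q|\{|f|>t\}|<\infty$. This is a vector space. Since $\Om$ is
bounded and $q<2$, we have $L^2\subset L^q\subset L^q_{\rm weak}\subset L^r$ for
$1\le r<q$. If $|\{|f|>t\}|$ lies between two positive multiples of $t^{-q}$ for
all $t\ge1$, then $f\in L^q_{\rm weak}\smallsetminus L^q$, because
$\int_\Om|f|^q\,dx=q\int_0^\infty t^{q-1}|\{|f|>t\}|\,dt$.

\subsection{One-dimensional oscillations}

Our only building block is the usual sawtooth function with a cut-off. As errors
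are measured in $L^2$, it can be placed on any measurable set.

\begin{lemma}\label{lem:osc}
Let $E\subset\Om$ be measurable, $\theta\in(0,1)$, $j\in\{1,2\}$ and $\eps>0$.
There are a measurable set $E'\subset E$ and a Lipschitz function $\varphi$ with
compact support in $\Om$ such that
\[
\|\nabla\varphi-(\chi_{E'}-\theta\chi_E)e_j\|_{L^2}\le\eps,
\qquad
\big||E'|-\theta|E|\big|\le\eps|\Om|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the $1$-periodic function equal to $1-\theta$ on $[0,\theta)$ and to
$-\theta$ on $[\theta,1)$. It has mean zero, so $G(t):=\int_0^tg$ satisfies
$|G|\le1$. Choose $\eta\in C_c^\infty(\Om)$ with
$\|\eta-\chi_E\|_{L^2}\le\eps/2$, and then $N>0$ with
$\|\nabla\eta\|_{L^2}\le N\eps/2$. Set
\[
E':=\{x\in E: g(Nx_j)>0\},\qquad \varphi(x):=\frac1N\,G(Nx_j)\,\eta(x).
\]
Then $\chi_{E'}-\theta\chi_E=g(Nx_j)\chi_E$, and therefore
\[
\nabla\varphi-(\chi_{E'}-\theta\chi_E)e_j
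=g(Nx_j)(\eta-\chi_E)e_j+\frac1N\,G(Nx_j)\nabla\eta .
\]
This gives the first estimate. The second follows from the first by the
Cauchy--Schwarz inequality, since $\int_\Om\partial_j\varphi\,dx=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first solve the equation up to an error in $L^2$, and then remove the error.
Let $R$ be the rotation by $\pi/2$, so that $Re_2=-e_1$ and $\Div(R\nabla V)=0$
in distributions for every $V\in W^{1,1}(\Om)$.

\subsection{Approximate solutions}

\begin{proposition}\label{prop:approx}
There are $\sigma\in L^\infty(\Om;\{\sigma_1,\sigma_2\})$ and functions $U,V$,
with $U-x_1$ and $V$ in $W^{1,r}_0(\Om)$ for every $1\le r<q$, such that
\[
\nabla U\in L^q_{\rm weak}\smallsetminus L^q,\qquad
\sigma\nabla U-R\nabla V\in L^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the oscillations.} For $n\ge1$ let
\[
\theta_n:=\frac{2n-q}{2n+q}\in(0,1),\qquad c_n:=1+\frac{2n}{q},\qquad
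j_n:=\begin{cases}1&\text{if $n$ is even},\\2&\text{if $n$ is odd}.\end{cases}
\]
We define sets $\Om=\Om_0\supset\Om_1\supset\cdots$ of positive measure
recursively. Given $\Om_{n-1}$, apply Lemma \ref{lem:osc} with $E=\Om_{n-1}$,
$\theta=\theta_n$ and $j=j_n$, and put
\[
\Om_n:=E',\qquad \varphi_n:=c_n\varphi,\qquad
h_n:=c_n(\chi_{\Om_n}-\theta_n\chi_{\Om_{n-1}}).
\]
Taking $\eps$ small enough in the lemma, we ensure that
\begin{gather}
\|\nabla\varphi_n-h_ne_{j_n}\|_{L^2}\le2^{-n},\label{error}\\
|\Om_n|=(1+\delta_n)\,\theta_n|\Om_{n-1}|
\quad\text{with }|\delta_n|\le2^{-n}.\label{ratio}
\end{gather}
Since $\log\theta_n=-q/n+O(n^{-2})$, taking logarithms in \eqref{ratio} and
summing gives
\begin{equation}\label{measure}
\log|\Om_n|=-q\log n+O(1)\qquad(n\ge1).
\end{equation}
In particular $|\Om_n|\to0$, so the sets $A_n:=\Om_{n-1}\smallsetminus\Om_n$,
$n\ge1$, partition $\Om$ up to a null set. Define $\tau:=n$ on $A_n$. For
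$t\ge1$ we have $|\{\tau>t\}|=|\Om_{\lfloor t\rfloor}|$. Hence, by
\eqref{measure} and Section \ref{sec:weak},
\begin{equation}\label{tau}
\tau\in L^q_{\rm weak}\smallsetminus L^q .
\end{equation}

\medskip
\noindent\textbf{Step 2: the two phases.} We have $c_n(1-\theta_n)=2$ and
$c_n\theta_n=2n/q-1=n-1+n/K$. Thus, on $A_n$,
\begin{equation}\label{values}
h_k=2\ \text{ for }k<n,\qquad h_n=1-n-\frac nK,\qquad h_k=0\ \text{ for }k>n.
\end{equation}
It follows that $\sum_k|h_k|\le4\tau$. Set
\[
a:=1+\sum_{k\text{ even}}h_k,\qquad b:=-\sum_{k\text{ odd}}h_k .
\]
Adding up the values in \eqref{values}, we find that on $A_n$
\[
(a,b)=\begin{cases}(n,\,n/K)&\text{if $n$ is odd},\\
(-n/K,\,-n)&\text{if $n$ is even}.\end{cases}
\]
Accordingly, we define $\sigma:=\sigma_1$ on $A_n$ for $n$ odd, and
$\sigma:=\sigma_2$ on $A_n$ for $n$ even. Then, almost everywhere in $\Om$,
\begin{equation}\label{law}
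\sigma\,(ae_1)=be_1,\qquad \tau/K\le|a|\le\tau .
\end{equation}

\medskip
\noindent\textbf{Step 3: summation.} Let
\[
U:=x_1+\sum_{k\text{ even}}\varphi_k,\qquad V:=\sum_{k\text{ odd}}\varphi_k,
\]
and fix $1\le r<q$. The series defining $a$ and $b$ converge in $L^r$, being
dominated by $4\tau\in L^r$. The errors $\nabla\varphi_k-h_ke_{j_k}$ are
absolutely summable in $L^2$, by \eqref{error}. By Poincar\'e's inequality, the
series defining $U$ and $V$ therefore converge in $W^{1,r}_0(\Om)$, and
\[
\nabla U=ae_1+F_1,\qquad \nabla V=-be_2+F_2,\qquad F_1,F_2\in L^2(\Om;\R^2).
\]
Now \eqref{tau} and \eqref{law} show that
$\nabla U\in L^q_{\rm weak}\smallsetminus L^q$, and that
\[
\sigma\nabla U-R\nabla V=(be_1+\sigma F_1)-(be_1+RF_2)
=\sigma F_1-RF_2\in L^2.\qedhere
\]
\end{proof}

\subsection{Exact solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma,U,V$ from Proposition \ref{prop:approx}, and let
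$F:=\sigma\nabla U-R\nabla V\in L^2$. Since $\sigma$ is bounded and uniformly
elliptic, the Lax--Milgram theorem provides $w\in H^1_0(\Om)$ with
$\Div(\sigma\nabla w)=-\Div F$. The function $u:=U+w$ satisfies
\[
\Div(\sigma\nabla u)=\Div(\sigma\nabla U-F)=\Div(R\nabla V)=0 .
\]
As $w\in H^1_0(\Om)$ and $q<2$, properties \eqref{bc} and \eqref{integrability}
pass from $U$ to $u$.
\end{proof}

\begin{remark}
Apart from ellipticity, we have used only that $\sigma_1e_1=K^{-1}e_1$ and
$\sigma_2e_1=Ke_1$. Theorem \ref{thm:main} therefore holds for any two elliptic
matrices with this property. The same proof works in every dimension $d\ge2$,
with $R\xi:=(-\xi_2,\xi_1,0,\dots,0)$.
\end{remark}

\begin{remark}\label{rmk:continuity}
If $\Om$ is a Lipschitz domain, one can arrange that $u\in C(\overline\Om)$ and
$u=x_1$ at every point of $\partial\Om$. Indeed, if in Lemma \ref{lem:osc} we
take $\eta$ close to $\chi_E$ in $L^4$ and then $N$ large, the error is small in
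$L^4$ and $\varphi$ is uniformly small. We may thus assume that the series for
$U$ converges uniformly and that $F\in L^4$. For such data, the solution
$w\in H^1_0(\Om)$ of $\Div(\sigma\nabla w)=-\Div F$ is continuous on
$\overline\Om$ and vanishes on $\partial\Om$, by the De Giorgi--Nash theorem
\cite[Theorem 8.29]{gt}.
\end{remark}

\end{document}
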